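\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}
\title[Spectral completeness and rigidity for the Riemann type hierarchy]{Spectral completeness and isospectral rigidity of the Lax type representation for the Riemann type hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $N\times N$ Lax type representation of the hierarchy $D_t^Nu=0$ is extended to a family with $N+1$ spectral parameters. For every $N\ge3$ the Floquet spectrum of this family determines a generic solution with periodic derivatives up to translations and a time shift. The original one-parameter representation is shown to be rigid for $N\ge3$: it has no nontrivial analytic isospectral flows, and its monodromy traces are not in involution for any analytic Poissonian structure of infinite rank. Both results fail at $N=2$. One of the new parameters restores the bi-Hamiltonian gradient relationship for all $N$.
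\end{abstract}

\section{Introduction}

Differential-algebraic, gradient-holonomic and geometric methods were used in \cite{GPPP,PoP,PAPP,Po,PAPP2} to study the integrability of the Riemann type hierarchy
\begin{equation}
D_t^Nu=0,\qquad D_t:=\partial/\partial t+uD_x,\quad D_x:=\partial/\partial x. \label{hier}
\end{equation}
With $u_0:=x$, $u_1:=u$ and $u_{N+1}:=0$, it is the dynamical system
\begin{equation}
D_tu_j=u_{j+1},\qquad j=\overline{0,N}. \label{sys}
\end{equation}
This system can be solved by characteristics \cite{PoP}. Conserved densities containing arbitrary functions were constructed for $N\le4$ in \cite{GTLF}. Popowicz \cite{Po} found a Lax type representation for every $N$. Prykarpatsky, Artemovych, Pavlov and Prykarpatsky \cite{PAPP2} derived it algebraically in the form $D_xf=l_Nf$, $D_tf=q_Nf$, where
\begin{equation}
\begin{gathered}
l_N=\lambda u_{N-1,x}I+u_{N,x}\sum_{k=1}^{N-1}kE_{k,k+1}-N\sum_{w=1}^N\lambda^wu_{N-w,x}E_{N,N-w+1},\\
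q_N=-\lambda\sum_{k=1}^{N-1}E_{k+1,k},
\end{gathered}\label{old}
\end{equation}
and $E_{jk}$ are the matrix units.

The trace $\gamma(\lambda)$ of the monodromy matrix of \eqref{old} is conserved. The scheme of \cite{PAPP2} expects its gradient $\varphi(\lambda)$ to satisfy
\begin{equation}
\vartheta\varphi(\lambda)=\nu(\lambda)\,\eta\varphi(\lambda) \label{gradrel}
\end{equation}
for a compatible Poissonian pair $\vartheta,\eta$ and a meromorphic function $\nu$. The case $N=2$ is bi-Hamiltonian in this sense \cite{BD,Pav,PAPP2}. Relationships \eqref{gradrel} were announced in \cite{PAPP2} for $N=3,4$, and the general case was left open. To our knowledge, it has not been established for any $N\ge3$ how much of a solution the spectral invariants retain, or whether they are in involution.

We treat both questions for all $N$. Let $Q(p)=\sum_{m=0}^Nc_mp^m$, $c_N=1$, be an arbitrary complex monic polynomial. We keep $q_N$ and replace $l_N$ by
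\begin{equation}
l_N(Q)=l_N-\sum_{m=0}^{N-1}\frac{m!\,c_m}{(N-1)!}B_m,\qquad B_m:=\sum_{w=0}^m\lambda^wu_{N-w,x}E_{N,m-w+1}. \label{new}
\end{equation}
This is a Lax type representation of the same size, and it reduces to \eqref{old} at $Q=p^N$. Our results are the following.
\begin{enumerate}
\item For $N\ge3$ the Floquet spectrum of \eqref{new} is a complete set of integrals. It determines a generic solution, among all smooth ones, up to translations and a time shift (Proposition \ref{P:complete}).
\item For $N\ge3$ every analytic flow preserving the single function $\gamma(\lambda)$ of \eqref{old} is tangent to the orbits of these symmetries (Proposition \ref{P:rigid}). Hence \eqref{gradrel} is impossible for analytic operators of infinite rank (Proposition \ref{P:nogo}).
\item For every $N$ the relationship \eqref{gradrel} does hold if $-c_0$, rather than $\lambda$, is taken as the spectral parameter (Proposition \ref{P:GD}).
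\end{enumerate}
Statements (1) and (2) are false at $N=2$. All three concern solutions with periodic derivatives $u_{j,x}$ and with $u_{N,x}>0$. The co-Poissonian operators given in \cite{PAPP2} for $N=3,4$ also require $u_{N,x}\neq0$.

Several tools are borrowed. The use of $u_N$ as a space variable goes back to \cite{Pav,PoP,GTLF}, and scalar forms of \eqref{old} for $N=2,3$ appear in \cite{Po}. The proof of (1) combines Hill's determinant \cite{MW} with the recovery of a function from its triple correlation \cite{JK}. The proof of (2) is a resonance argument in the spirit of \cite{ZS}. The Poissonian pair in (3) is the classical one of Adler, Gelfand and Dickey \cite{Ad,Di}; only its connection with \eqref{hier} is new.

\section{The Lax type representation revisited}

\subsection{The general case $N\ge2$}

Since $[D_x,D_t]=u_{1,x}D_x$, the equations $D_xf=lf$ and $D_tf=q_Nf$ are compatible when
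\[
\mathcal Z(l):=(D_t+u_{1,x})l-[q_N,l]=0 .
\]

\begin{lemma}\label{L:zc}
On solutions of \eqref{sys}, $\mathcal Z(l_N(Q))=0$ for all $\lambda$ and $Q$.
\end{lemma}

\begin{proof}
From \eqref{sys} we have $(D_t+u_{1,x})u_{j,x}=u_{j+1,x}$. Also $[q_N,E_{N,j}]=\lambda E_{N,j-1}$, where $E_{N,0}:=0$. For $m<N$, both $(D_t+u_{1,x})B_m$ and $[q_N,B_m]$ therefore equal $\lambda\sum_{w=0}^{m-1}\lambda^wu_{N-w,x}E_{N,m-w}$. So $\mathcal Z(B_m)=0$.

Next, $[q_N,\sum_k kE_{k,k+1}]=\lambda(I-NE_{NN})$. The three terms of $l_N$ in \eqref{old} are thus sent by $\mathcal Z$ to
\[
\lambda u_{N,x}I,\qquad -\lambda u_{N,x}(I-NE_{NN}),\qquad -N\lambda u_{N,x}E_{NN},
\]
whose sum is zero.
\end{proof}

\subsection{The scalar form and the phase space}

Suppose that $u_{N,x}>0$ and take $y:=u_N$ as the space variable. Since $D_ty=0$, the derivation $D_t$ becomes $\partial_t$. Put $\partial:=\partial/\partial y$ and
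\[
v_w:=\partial u_{N-w}=u_{N-w,x}/u_{N,x},\qquad w=\overline{0,N},
\]
so that $v_0=1$. The vector $v=(v_1,\dots,v_N)$ evolves by
\begin{equation}
v_t=K(v):=(1,v_1,\dots,v_{N-1}). \label{K}
\end{equation}

Our phase space is $\mathcal M:=C^\infty(\mathbb R/2\pi\mathbb Z;\mathbb R^N)$. Its open subset $v_N>0$ consists of the states whose derivatives $u_{j,x}$ have a common period, over which $u_N$ increases by $2\pi$. The value $2\pi$ is a normalization. Such a state is recovered from $v$ up to additive constants in $x,u_1,\dots,u_{N-1}$, and adding a constant to $u_N$ translates $y$. We work on all of $\mathcal M$, where the flow $e^{tK}$ is global. Fourier coefficients are normalized by $h=\sum_n\hat h(n)e^{iny}$.

The first $N-1$ rows of $D_xf=l_N(Q)f$ say that
\[
f_k=e^{\lambda u_{N-1}}\,\partial^{k-1}\psi/(k-1)!
\]
for a scalar function $\psi$. The last row then becomes
\begin{equation}
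L\psi=0,\qquad L=L(Q,\lambda):=\sum_{w=0}^N\lambda^wv_w(y)\,Q^{(w)}(\partial). \label{L}
\end{equation}
Let $M(Q,\lambda)$ be the monodromy matrix of \eqref{L}. The monodromy matrix of $f$ is conjugate to
\[
S(Q,\lambda):=e^{2\pi\lambda\hat v_1(0)}M(Q,\lambda),
\]
and $\gamma(\lambda)=\tr S(p^N,\lambda)$.

Since $[Q^{(w)}(\partial),y]=Q^{(w+1)}(\partial)$, equation \eqref{K} is equivalent, for $\lambda\ne0$, to $L_t=\lambda[L,y]$. Hence $L(t)=e^{-\lambda ty}L(0)e^{\lambda ty}$. The eigenvalues of $M$ are multiplied by $e^{-2\pi\lambda t}$, while $\hat v_1(0)$ increases by $t$. We have obtained the following statement.

\begin{proposition}\label{P:lax}
For every $N\ge2$ the system \eqref{sys} has the Lax type representation $D_xf=l_N(Q)f$, $D_tf=q_Nf$ with parameters $\lambda,c_0,\dots,c_{N-1}$. On $\mathcal M$ it takes the form $L_t=\lambda[L,y]$. The eigenvalues of $S(Q,\lambda)$ are invariant under $e^{tK}$ and under translations of $y$.
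\end{proposition}

We call $v,\tilde v\in\mathcal M$ \emph{isospectral} if their matrices $S(Q,\lambda)$ have the same characteristic polynomial for all $Q$ and $\lambda$.

\subsection{The case $N=2$}\label{S:two}

Here $\chi:=e^{c_1y/2}f_1$ satisfies the Hill equation
\[
\chi_{yy}=U\chi,\qquad U=\tfrac14c_1^2-c_0+\lambda\rho_1+\lambda^2\rho_2,
\]
where $\rho_1:=v_{1,y}$ and $\rho_2:=v_1^2-2v_2$. The map $(v_1,v_2)(y)\mapsto(-v_1,v_2)(-y)$ reflects $U$, and so preserves the spectrum. It replaces the quantity $C=\hat v_1(1)^2\hat v_1(-2)$, which is invariant under $e^{tK}$ and translations, by $-\bar C$. A generic state therefore has an isospectral partner outside its orbit.

Now take $Q=p^2$, assume $\rho_2>0$, and put $b:=\rho_2^{-1/2}$. The deformation $\chi_s=\lambda(b\chi_y-\frac12b_y\chi)$ gives $U_s=\lambda(-\frac12b_{yyy}+2Ub_y+U_yb)$. This is realized by the flow
\[
v_{1,s}=-\tfrac12b_{yy},\qquad \rho_{2,s}=2\rho_1b_y+\rho_{1,y}b,
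\]
which thus preserves $\gamma(\lambda)$. It is not a combination of $K$ and $v_y$, as one sees at $v_1=0$ with nonconstant $v_2$.

We show below that neither phenomenon occurs when $N\ge3$.

\section{The completeness of the spectral invariants for $N\ge3$}

\subsection{The determinant expansion}

For $m,n\in\mathbb Z$ put
\[
W_{mn}:=\sum_{w=1}^N\lambda^wQ^{(w)}(in)\,\hat v_w(m-n).
\]
For a finite set $J\subset\mathbb Z$ let $W_J:=(W_{mn})_{m,n\in J}$, with $\det W_\emptyset:=1$.

\begin{lemma}\label{L:hill}
Let $\hat v_1(0)=0$ and $R:=\{n\in\mathbb Z:Q(in)=0\}$. Then, as a power series in $\lambda$,
\begin{equation}
\det(I-M)=c(Q)\sum_{J\supset R}\det W_J\prod_{n\in J\setminus R}Q(in)^{-1}, \label{hill}
\end{equation}
where $c(Q)\neq0$ does not depend on $v$ or $\lambda$. Each coefficient is an absolutely convergent sum.
\end{lemma}

\begin{proof}
First let $R=\emptyset$ and let $\lambda$ be small. On periodic functions the operator $V:=(L-Q(\partial))Q(\partial)^{-1}$ has the matrix $V_{mn}=W_{mn}/Q(in)$. Since $Q^{(w)}(in)/Q(in)=O(|n|^{-w})$, it is Hilbert--Schmidt, and $V_{nn}=O(n^{-2})$.

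Put $L_s:=Q(\partial)+s(L-Q(\partial))$. Let $F$ be its Wronskian matrix with $F(0)=I$, and $M_s=F(2\pi)$. Let $\mathbf a(y)$ be the row of coefficients of $L-Q(\partial)$, and $e_N$ the last basis vector. Variation of constants gives
\[
\partial_s\log\det(I-M_s)=\int_0^{2\pi}\mathbf a\,F(I-M_s)^{-1}M_sF^{-1}e_N\,dy .
\]
The integrand is the limit on the diagonal, from the side $y<y'$, of the kernel of
\[
(L-Q(\partial))L_s^{-1}=V-sV^2+s^2V^3-\cdots .
\]
For $r\ge2$ the kernel of $V^r$ is continuous and contributes $\operatorname{Tr}V^r$. The kernel of $V$ is $\sum_w\lambda^wv_w(y)G_w(y-y')$, where $G_w$ is the convolution kernel of $Q^{(w)}(\partial)Q(\partial)^{-1}$. The functions $G_w$ are continuous for $w\ge2$. The term $w=1$ contributes nothing, because $\hat v_1(0)=0$. So $V$ contributes $\sum_nV_{nn}$. Integrating in $s$, we obtain
\[
\log\frac{\det(I-M)}{\det(I-M_0)}=\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{n_1,\dots,n_r}V_{n_1n_2}\cdots V_{n_rn_1}.
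\]
For a finite matrix the exponential of the right side is the sum of all principal minors. By absolute convergence this remains true for $V$. This proves \eqref{hill} with $c(Q)=\prod_k(1-e^{2\pi p_k})$, where $p_k$ are the roots of $Q$.

For general $Q$, approximate it by polynomials $\widetilde Q$ with no roots in $i\mathbb Z$. The ratio $c(\widetilde Q)/\prod_{n\in R}\widetilde Q(in)$ has a finite nonzero limit, which we call $c(Q)$. After the factor $\prod_{n\in R}\widetilde Q(in)^{-1}$ is taken out, the terms with $J\not\supset R$ tend to zero. The bounds above are uniform for $n\notin R$, so dominated convergence gives \eqref{hill}.
\end{proof}

\subsection{Recovering the solution}

Let $N\ge3$. For $v\in\mathcal M$ put
\[
\beta_n:=\arg\bigl(\hat v_1(1)\hat v_1(n)\hat v_1(-n-1)\bigr),\qquad g(n):=\hat v_2(n)/\hat v_1(n).
\]
We call $v$ \emph{generic} if
\begin{itemize}
\item[(G1)] $\hat v_1(n)\neq0$ for all $n\ne0$;
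\item[(G2)] $\pi,\beta_1,\beta_n,\beta_{n+1}$ are linearly independent over $\mathbb Q$ for each $n\ge2$;
\item[(G3)] $\operatorname{Re}g(1)\neq\operatorname{Re}g(2)$.
\end{itemize}
The phases of $\hat v_1(2)$, $\hat v_1(n+1)$ and $\hat v_1(n+2)$ vary $\beta_1,\beta_n,\beta_{n+1}$ independently. Hence the generic states form a residual subset of $\mathcal M$. This subset is invariant under $e^{tK}$, which adds $t$ to every $g(n)$.

Let $v$ be generic and let $\tilde v\in\mathcal M$ be isospectral to it. After shifting each state in time, we may assume that $v_1$ and $\tilde v_1$ have zero mean. Then $S=M$, so the series \eqref{hill} for $v$ and $\tilde v$ coincide.

We apply this to $Q=Q_0Q_1$, where $Q_0$ has prescribed roots in $i\mathbb Z$ and $Q_1$ is monic with no such roots. Every column of $W$ is $O(\lambda)$. If $in$ is a root of multiplicity $w$, then column $n$ equals
\[
\lambda^wQ^{(w)}(in)\,\hat v_w(\cdot-n)+O(\lambda^{w+1}).
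\]
Thus only $J=R$ contributes to the coefficient of $\lambda^{\deg Q_0}$. Take in turn $Q_0=p^w$, $Q_0=p^w(p-in)$ and $Q_0=p(p-ia)(p-ia-ib)$. The resulting determinants of orders one, two and three show that $v$ and $\tilde v$ share the quantities
\begin{align}
&\hat v_w(0), && w=\overline{1,N},\label{i1}\\
&\hat v_w(n)\hat v_1(-n), && w=\overline{1,N-1},\quad n\neq0,\label{i2}\\
&\operatorname{Re}\bigl(\hat v_1(a)\hat v_1(b)\hat v_1(-a-b)\bigr), && a,b\ge1.\label{i3}
\end{align}
By \eqref{i2} with $w=1,2$, they also share $|\hat v_1(n)|$ and $g(n)$.

\begin{lemma}\label{L:phase}
There are $y_0\in\mathbb R$ and $s=\pm1$ such that $\tilde v_1(y)=v_1(sy+y_0)$.
\end{lemma}

\begin{proof}
We compute modulo $2\pi$. By \eqref{i3} with $(a,b)=(1,n)$, we have $\tilde\beta_n=s_n\beta_n$ for some signs $s_n$. The argument of $\hat v_1(2)\hat v_1(n)\hat v_1(-n-2)$ is $\beta_n+\beta_{n+1}-\beta_1$. So \eqref{i3} with $(a,b)=(2,n)$ gives
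\[
s_n\beta_n+s_{n+1}\beta_{n+1}-s_1\beta_1=\pm(\beta_n+\beta_{n+1}-\beta_1),\qquad n\ge2 .
\]
By (G2), all the $s_n$ equal one sign $s$. The differences $d_n:=\arg\hat{\tilde v}_1(n)-s\arg\hat v_1(n)$ then satisfy $d_{n+1}=d_n+d_1$. Hence $d_n=nd_1$, which is the claim.
\end{proof}

\begin{lemma}\label{L:refl}
The sign in Lemma \ref{L:phase} is $s=1$.
\end{lemma}

\begin{proof}
Suppose $s=-1$. Take $Q=p(p^2+1)(p-r)^{N-3}$ with $r>0$, so that $R=\{-1,0,1\}$. We compare the coefficients of $\lambda^4$ in \eqref{hill}.

The sets $J$ with four elements contribute multiples of $\det(\hat v_1(m-n))_{m,n\in J}$. Translation conjugates this matrix by a diagonal one, and reflection transposes it. These contributions therefore agree for $v$ and $\tilde v$.

Up to a nonzero factor, the set $J=R$ contributes $\sum_{n\in R}\delta_n\Delta_n$. Here $\delta_n:=Q''(in)/Q'(in)$, and $\Delta_n$ is the determinant of $(\hat v_1(m-m'))_{m,m'\in R}$ with $v_2$ in place of $v_1$ in column $n$. In these determinants, permutations with a fixed point give products of the quantities \eqref{i1} and \eqref{i2}. Let $\tau$ be the cycle $-1\mapsto0\mapsto1\mapsto-1$. The remaining permutations $\tau^{\pm1}$ give $CA_++\bar CA_-$, where
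\[
C:=\hat v_1(1)^2\hat v_1(-2),\qquad A_\pm:=\sum_{n\in R}\delta_n\,g(\tau^{\pm1}(n)-n).
\]

Passing to $\tilde v$ keeps $A_\pm$ and exchanges $C$ with $\bar C$. Hence $(C-\bar C)(A_+-A_-)=0$. By (G2) we have $C\ne\bar C$, so $A_+=A_-$ for every $r$. As $r\to\infty$, we have $\delta_0\to0$ and $\delta_{\pm1}\to\mp3i$. Therefore
\[
A_+-A_-\to3i\bigl(g(1)-g(2)+g(-1)-g(-2)\bigr)=6i\operatorname{Re}\bigl(g(1)-g(2)\bigr),
\]
which contradicts (G3).
\end{proof}

After a translation we may now assume that $\tilde v_1=v_1$. Then \eqref{i1}, \eqref{i2} and (G1) give $\tilde v_w=v_w$ for all $w\le N-1$.

It remains to consider $h:=\tilde v_N-v_N$, which has zero mean by \eqref{i1}. Take $Q=p(p-in)Q_1$ with $n\neq0$. The function $v_N$ first enters \eqref{hill} at order $\lambda^{N+1}$, through $J=\{0,n\}$. Comparing these coefficients gives
\[
\hat h(n)\hat v_1(-n)Q'(in)+\hat h(-n)\hat v_1(n)Q'(0)=0 .
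\]
The ratio $Q'(in)/Q'(0)=-Q_1(in)/Q_1(0)$ varies with $Q_1$, because $\deg Q_1=N-2\ge1$. Hence $\hat h(n)=0$, and $\tilde v=v$. This proves our first main result.

\begin{proposition}\label{P:complete}
Let $N\ge3$ and let $v\in\mathcal M$ satisfy {\rm(G1)--(G3)}. A state $\tilde v\in\mathcal M$ is isospectral to $v$ if and only if
\[
\tilde v=(e^{tK}v)(\cdot+y_0)\qquad\text{for some }t,y_0\in\mathbb R .
\]
\end{proposition}

\section{The gradient relationship and the Poissonian structures}

\subsection{Isospectral flows of the original representation for $N\ge3$}

Let $\mathcal U\subset\mathcal M$ be a connected open set containing a constant state. A map $X:\mathcal U\to C^\infty(\mathbb R/2\pi\mathbb Z;\mathbb C^N)$ is called \emph{analytic} if it is continuous and its restriction to each finite-dimensional affine subspace is real-analytic with values in every $C^k$. No locality is required. Analytic differential functions of $v$ are examples, and so are $\varphi(\lambda)=\grad\gamma(\lambda)$ and its images under polynomial integro-differential operators. Regarding $X$ as a vector field, we write $XF:=dF[X]$.

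Let $N\ge3$, fix $Q=p^N$, and put $\varepsilon:=1/\lambda$. Then $L=\lambda^NP(y,\varepsilon\partial)$, where
\[
P(y,p):=\sum_{w=0}^N\frac{N!}{(N-w)!}\,v_w(y)\,p^{N-w}.
\]
Choose a constant state $v^0\in\mathcal U$ whose polynomial $P^0$ has simple roots $p_1,\dots,p_N$ satisfying
\begin{equation}
(p_l-p_k)/(p_m-p_k)\notin\mathbb Q\qquad\text{for distinct }k,l,m. \label{irr}
\end{equation}
This excludes only countably many proper algebraic subsets of constant states. Introduce linear coordinates $z=(z_1,\dots,z_N)$ for $v-v^0$ by
\[
P(y,p)=P^0(p)\Bigl(1-\sum_k\frac{z_k(y)}{p-p_k}\Bigr).
\]
Let $\Phi_k$ be the result of applying $P^0(p)/(p-p_k)$, with $p=\varepsilon\partial$, to $\psi$. Then \eqref{L} becomes
\begin{equation}
\varepsilon\,\partial\Phi_k=p_k\Phi_k+\sum_lz_l\Phi_l. \label{first}
\end{equation}

Suppose that the numbers $e^{2\pi\lambda p_k}$ are distinct. For small $z\in C^0$ the Floquet multipliers are then $e^{2\pi\lambda\kappa_k}$, where $\kappa_k=p_k+\kappa_k^{(1)}+\kappa_k^{(2)}+\cdots$ is analytic in $z$. To compute the terms, put $\Phi=e^{\lambda\kappa_ky}\chi$ with $\chi$ periodic and $\hat\chi_k(0)=1$, and let $h:=\sum_lz_l\chi_l$. Then
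\[
(\kappa_k-p_l+in\varepsilon)\hat\chi_l(n)=\hat h(n),\qquad\text{and in particular}\quad\kappa_k-p_k=\hat h(0).
\]
Write $D_{l,n}:=p_k-p_l+in\varepsilon$. Iteration gives
\begin{equation}
\begin{gathered}
\kappa_k^{(1)}=\hat z_k(0),\qquad \kappa_k^{(2)}=\sum\frac{\hat z_l(-n)\hat z_k(n)}{D_{l,n}},\\
\kappa_k^{(3)}=\sum\frac{\hat z_l(-n)\hat z_m(n-n')\hat z_k(n')}{D_{l,n}D_{m,n'}}-\hat z_k(0)\sum\frac{\hat z_l(-n)\hat z_k(n)}{D_{l,n}^2},
\end{gathered}\label{RS}
\end{equation}
with sums over $(l,n),(m,n')\neq(k,0)$. In general, $\kappa_k^{(j)}$ is a sum of monomials of total frequency zero, with coefficients rational in $\lambda$.

Let $\mathcal T_r$ be the space of trigonometric polynomials of degree at most $r$, and $\mathcal T:=\bigcup_r\mathcal T_r$. On each $v^0+\mathcal T_r$ an analytic field has a Taylor series $X=\sum_dX^{(d)}$. Its terms are polynomial maps, and they agree for different $r$. We extend them to the complexification of $\mathcal T_r$, on which the $\hat z_k(n)$, $|n|\le r$, are independent coordinates.

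\begin{lemma}\label{L:sep}
If $X$ is analytic and $X\tr M(p^N,\lambda)=0$ for all $\lambda$, then the Taylor series of each $X\kappa_k$ vanishes on $\mathcal T$. Its terms are rational functions of $\lambda$.
\end{lemma}

\begin{proof}
The hypothesis says that
\[
\sum_ke^{2\pi\lambda p_k}\Bigl(e^{2\pi\lambda(\kappa_k-p_k)}X\kappa_k\Bigr)=0 .
\]
Fix $z\in\mathcal T$. In $d\kappa_k^{(j)}(z)[X^{(d)}(z)]$ all factors but one have bounded frequency, and the total frequency is zero. This expression is therefore a finite sum, rational in $\lambda$. So every Taylor term of each bracket is rational in $\lambda$. The exponentials $e^{2\pi\lambda p_k}$ are linearly independent over the rational functions, so each bracket vanishes. The exponential inside it is an invertible series.
\end{proof}

\begin{lemma}\label{L:van}
If, in addition, $X\hat z_1(1)=0$, then all $X^{(d)}$ vanish on $\mathcal T$.
\end{lemma}

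\begin{proof}
Suppose not, and let $X^{(d)}$ be the lowest nonzero term. The parts of $X\kappa_k=0$ of degrees $d$, $d+1$ and $d+2$ are
\begin{gather}
X^{(d)}\hat z_k(0)=0,\qquad X^{(d+1)}\hat z_k(0)+X^{(d)}\kappa_k^{(2)}=0,\label{e1}\\
X^{(d+2)}\hat z_k(0)+X^{(d+1)}\kappa_k^{(2)}+X^{(d)}\kappa_k^{(3)}=0.\label{e2}
\end{gather}
These are identities between rational functions of $\varepsilon$. By \eqref{irr}, the $D_{l,n}$ with $l\neq k$ and $n\neq0$ have distinct nonzero roots.

\emph{The quadratic resonances.} The residues in \eqref{e1} give $X^{(d)}(\hat z_k(n)\hat z_l(-n))=0$, that is,
\[
\frac{X^{(d)}\hat z_k(n)}{\hat z_k(n)}=-\frac{X^{(d)}\hat z_l(-n)}{\hat z_l(-n)},\qquad k\neq l,\quad n\neq0 .
\]
Since $N\ge3$, any two values of $k$ admit a common $l$. So the left side is a function $\omega_n$ independent of $k$. It is a polynomial on each $\mathcal T_r$ with $r\ge|n|$, because $\hat z_k(n)$ and $\hat z_l(-n)$ are coprime there. Putting $\omega_0:=0$, we have
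\[
X^{(d)}\hat z_k(n)=\omega_n\hat z_k(n),\qquad\omega_{-n}=-\omega_n,\qquad\omega_1=0 .
\]

\emph{The cubic resonances.} Put $\sigma(a,b):=\omega_a+\omega_b-\omega_{a+b}$. The field $X^{(d)}$ annihilates every monomial of $\kappa_k^{(3)}$ that contains a zero frequency. It multiplies the other monomials in \eqref{RS} by $\sigma(n',n-n')$, and these have only simple poles at nonzero $\varepsilon$. For $k=1$, $l\neq1$ and $n\ne0$, the residue of \eqref{e2} at $D_{l,n}=0$ thus gives
\begin{multline*}
X^{(d+1)}\bigl(\hat z_1(n)\hat z_l(-n)\bigr)+\sum_m\sum_{n'\neq0,n}\frac{n\,\sigma(n',n-n')}{n(p_1-p_m)+n'(p_l-p_1)}\\
\times\Bigl[\hat z_l(-n)\hat z_m(n-n')\hat z_1(n')-\hat z_1(n)\hat z_m(-n')\hat z_l(n'-n)\Bigr]=0 .
\end{multline*}
Restrict this polynomial identity to the hyperplane $\hat z_1(n)=0$ and cancel the factor $\hat z_l(-n)$. On that hyperplane we get
\begin{equation}
X^{(d+1)}\hat z_1(n)=-\sum_m\sum_{n'\neq0,n}\frac{n\,\sigma(n',n-n')\,\hat z_m(n-n')\hat z_1(n')}{n(p_1-p_m)+n'(p_l-p_1)}. \label{key}
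\end{equation}
The left side does not depend on $l$. So the right sides for $l=2$ and $l=3$ are equal.

\emph{One high frequency.} Let $z^0\in\mathcal T_r$, $1\le b\le r$, $a>2r$ and $n:=a+b$. Evaluate this equality at
\[
z=z^0+(se^{iay},0,\dots,0),\qquad s\in\mathbb C .
\]
Here $\hat z_1(n)=0$, and only $n'=a$ and $n'=b$ contribute to \eqref{key}. We obtain
\[
s\,\ell(z^0)\,\sigma(a,b)(z)=0,
\]
where $\ell$ is a linear combination of the $\hat z^0_m(b)$. The term $n'=b$ involves only $\hat z_1^0(b)$. The coefficient of $\hat z_2^0(b)$ in $\ell$ is therefore
\[
\frac n{n(p_1-p_2)+a(p_2-p_1)}-\frac n{n(p_1-p_2)+a(p_3-p_1)}\neq0 .
\]
Hence the polynomial $\sigma(a,b)(z)$ vanishes for all $z^0$ and $s$, including $s=0$.

We have shown that $\omega_{a+b}=\omega_a+\omega_b$ on $\mathcal T_r$ whenever $a>2r$ and $1\le b\le r$. Taking $b=1$ gives $\omega_{a+1}=\omega_a$ for all $a>2r$. Then $\omega_b=\omega_{a+b}-\omega_a=0$ on $\mathcal T_r$ for all $b\le r$. Since $r$ is arbitrary, $X^{(d)}=0$, a contradiction.
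\end{proof}

Now let $X$ be any analytic field with $X\gamma(\lambda)=0$ for all $\lambda$. Put
\[
X_1:=X-\bigl(X\hat v_1(0)\bigr)K,\qquad X_2:=\hat z_1(1)X_1+i\bigl(X_1\hat z_1(1)\bigr)v_y .
\]
By Proposition \ref{P:lax}, $X_2$ annihilates $\gamma(\lambda)$. It also annihilates $\hat v_1(0)$, and hence $\tr M(p^N,\lambda)$. By construction $X_2\hat z_1(1)=0$. Lemma \ref{L:van} shows that $X_2=0$ near $v^0$ in each $v^0+\mathcal T_r$.

It follows that $X\wedge K\wedge v_y=0$ near $v^0$ in $v^0+\mathcal T_r$. By analyticity this holds on the connected component of $v^0$ in $\mathcal U\cap(v^0+\mathcal T_r)$. Any point of $\mathcal U$ is joined to $v^0$ by a path, and the Fourier truncations of that path lie in $\mathcal U$ for large $r$. So these components are dense in $\mathcal U$, and the identity holds on $\mathcal U$ by continuity. The vectors $K$ and $v_y$ are independent at nonconstant $v$. This proves our second main result.

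\begin{proposition}\label{P:rigid}
Let $N\ge3$, and let $\mathcal U\subset\mathcal M$ be a connected open set containing a constant state. If an analytic vector field $X$ on $\mathcal U$ preserves $\gamma(\lambda)$ for all $\lambda$, then $X(v)$ is a linear combination of $K(v)$ and $v_y$ at every nonconstant $v\in\mathcal U$.
\end{proposition}

\subsection{The failure of the gradient relationship in $\lambda$}

Let $(\cdot,\cdot)$ be the standard bilinear pairing. An \emph{analytic skew operator} on $\mathcal U$ is a field of continuous skew-symmetric operators on $C^\infty(\mathbb R/2\pi\mathbb Z;\mathbb C^N)$ that sends analytic maps to analytic maps. The Jacobi identity is not required.

\begin{proposition}\label{P:nogo}
Let $N$ and $\mathcal U$ be as in Proposition \ref{P:rigid}. Suppose that an analytic skew operator $\eta$ satisfies $(\varphi(\lambda),\eta\varphi(\mu))=0$ for all $\lambda,\mu$. Then $\eta$ has rank at most four at every nonconstant $v\in\mathcal U$. The same bound holds for any two analytic skew operators $\vartheta,\eta$ that satisfy \eqref{gradrel} with nonconstant $\nu$.
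\end{proposition}

\begin{proof}
By Proposition \ref{P:rigid}, $\eta\varphi(\mu)$ lies in the span of $K$ and $v_y$ at all nonconstant states.

Fix a nonconstant $v^*$ and a covector $\alpha_0$ that annihilates $K$ and $v_y$ at $v^*$. Choose covectors $\alpha_1,\alpha_2$ dual to $K,v_y$ at $v^*$, and put
\[
\alpha(v):=\det\begin{pmatrix}\alpha_0&\alpha_1&\alpha_2\\(\alpha_0,K)&(\alpha_1,K)&(\alpha_2,K)\\(\alpha_0,v_y)&(\alpha_1,v_y)&(\alpha_2,v_y)\end{pmatrix}.
\]
This polynomial field annihilates $K$ and $v_y$ everywhere, and $\alpha(v^*)=\alpha_0$. Hence $(\varphi(\mu),\eta\alpha)=-(\alpha,\eta\varphi(\mu))=0$ at nonconstant states, and everywhere by continuity. Proposition \ref{P:rigid} now applies to $\eta\alpha$. So at $v^*$ the operator $\eta$ maps a subspace of codimension two into a plane. Its rank is therefore at most four.

Finally, \eqref{gradrel} and skew-symmetry give $(\nu(\lambda)-\nu(\mu))(\varphi(\lambda),\eta\varphi(\mu))=0$. So the $\gamma(\lambda)$ are in involution for $\eta$, and by \eqref{gradrel} also for $\vartheta$.
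\end{proof}

\begin{remark}
Proposition \ref{P:nogo} restricts the spectral invariants of \eqref{old}. It does not say that \eqref{sys} lacks Hamiltonian structures.

The relationship $\varphi=\lambda^2\vartheta^{-1}\eta\varphi$ stated in \cite{PAPP2} for $N=3$ contains the undifferentiated $u_j$, which are not periodic on $\mathcal M$. It is thus not literally covered by Proposition \ref{P:nogo}, but it fails a homogeneity test. Give $u_j$ the weight $j$. Invariance of $\gamma$ forces $\lambda^2$ to have weight $-4$. The operator $\vartheta^{-1}\eta$ given there has weight $3$, whereas $4$ would be needed.
\end{remark}

\subsection{The gradient relationship in the new parameter for $N\ge2$}

Fix a real $Q$ and a real $\lambda\neq0$. Since $\deg Q^{(w)}=N-w$, the map $v\mapsto L(Q,\lambda)$ is an affine bijection of $\mathcal M$ onto the real periodic operators $L=\partial^N+\sum_{j<N}a_j\partial^j$. Covectors are represented by pseudodifferential operators $Y$ of negative order, through the pairing $\int\operatorname{res}(Y\delta L)\,dy$. Let $(\cdot)_+$ denote the differential part. The Adler--Gelfand--Dickey theorem \cite{Ad,Di} states that
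\begin{equation}
\vartheta(Y):=(LY)_+L-L(YL)_+,\qquad\eta(Y):=[L,Y]_+ \label{AGD}
\end{equation}
are compatible Poissonian structures.

The flow $e^{tK}$ acts on operators by the automorphism $\partial\mapsto\partial+\lambda t$. This preserves residues and differential parts, so it preserves both structures \eqref{AGD}. The density $-\lambda ya_{N-1}$ has the variational derivative $Y_0=-\lambda\partial^{-N}\circ y$. Since $(LY_0)_+=(Y_0L)_+=-\lambda y$, we get
\[
\vartheta(Y_0)=\lambda[L,y],\qquad\eta(Y_0)=0 .
\]
Thus $K=(\vartheta+c\eta)\grad H$ for every constant $c$, where
\[
H:=-N\lambda^2\int yv_1\,dy=-N\lambda^2\int u_Nu_{N-1,x}\,dx .
\]
This is an identity of the formal variational calculus, as the density of $H$ is not periodic. The same computation with a constant in place of $y$ shows that $\hat v_1(0)$ is a Casimir of both structures.

Now note that $L(Q-\zeta,\lambda)=L-\zeta$. Let $F$ be the Wronskian matrix of $L-\zeta$ with $F(0)=I$, and let $M$ be its monodromy matrix. Let $\psi_a$ be the entries of the first row of $F$. Let $\psi_a^*$ be the entries of $-mM^mF^{-1}e_N$, which solve the adjoint equation. Variation of constants gives
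\[
\delta\tr M^m=\int_0^{2\pi}\sum_a\psi_a^*\,\delta L\,\psi_a\,dy .
\]
So the gradient of $\tr M^m$ is $Y=\sum_a\psi_a\partial^{-1}\psi_a^*$. Its coefficients are periodic, because $FM^mF^{-1}$ is periodic.

Both $(L-\zeta)Y$ and $Y(L-\zeta)$ are differential operators, by the equations for $\psi_a$ and $\psi_a^*$. Therefore
\[
\vartheta(Y)-\zeta\eta(Y)=\bigl((L-\zeta)Y\bigr)_+(L-\zeta)-(L-\zeta)\bigl(Y(L-\zeta)\bigr)_+=0 .
\]
The matrices $S$ and $M$ differ by a Casimir factor, so we arrive at the following statement.

\begin{proposition}\label{P:GD}
Let $N\ge2$, and fix a real $Q$ and a real $\lambda\ne0$. The flow \eqref{K} preserves the compatible Poissonian pair \eqref{AGD}. The conserved quantities $\gamma_m(\zeta):=\tr S(Q-\zeta,\lambda)^m$, $m\ge1$, satisfy
\[
\vartheta\grad\gamma_m(\zeta)=\zeta\,\eta\grad\gamma_m(\zeta).
\]
Consequently they are in involution for both structures.
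\end{proposition}

The last assertion follows from skew-symmetry, as in the proof of Proposition \ref{P:nogo}.

\section{Conclusion}

The Lax type representation of the Riemann type hierarchy behaves differently for $N=2$ and for $N\ge3$. For $N\ge3$ the parameter $\lambda$ generates no hierarchy of analytic isospectral flows, and the gradient-holonomic scheme cannot be based on it. In the extended family \eqref{new}, each line $\zeta\mapsto(Q-\zeta,\lambda)$ with real $Q$ and real $\lambda\neq0$ carries a Poissonian pair and a commuting family of integrals. The whole family determines a generic solution up to the evident symmetries.

Two questions remain open. The first is whether the full Floquet spectrum of \eqref{old} alone determines a generic solution; Proposition \ref{P:rigid} excludes only analytic isospectral vector fields. The second concerns periodic $u_N$. There Lemma \ref{L:zc} still holds, but $u_{N,x}$ has zeros and our spectral arguments do not apply.

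\end{document}
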